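\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\let\labelindent\relax
\usepackage{enumitem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Time-Optimal Uniform Dispersion\\ of a Crash-prone Swarm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robots enter an unknown $n$-vertex graph through a single source. They must settle on all of its vertices and mark out a spanning tree. Each robot acts at the rings of its own rate-$1$ Poisson clock, and by time $t$ an adversary may crash up to $ct/4$ robots as they move. For $c<1$, Amir and Bruckstein gave a local rule that finishes in time $(8+o(1))n/(1-c)$.

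We determine the optimal time. We give a local rule that finishes on every graph in time $4n/(1-c)$, up to an error of order $n^{1/3}$, and prove that even a central controller with a map cannot improve the leading term. The optimal expected time is $\Theta(n^2)$ at $c=1$, and for $c>1$ the mission is in general impossible. With one robot per vertex and a fixed number of crashes, the rule's worst-case filling time is exactly optimal in distribution for every $n$. Our robots need only one layer of space, but they sense and remember more than those of Amir and Bruckstein: they see to distance two and carry one pointer and two bits. A variant that sees only adjacent vertices finishes in time $(6+o(1))n/(1-c)$.
\end{abstract}

\section{Introduction}

A swarm that is poured into an unknown building can fill it no faster than its narrowest passage allows. This paper asks whether simple robots can actually reach that limit when they share no clock and many of them crash on the way.

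The underlying task is \textit{uniform dispersal}, due to Hsiang et al.\ \cite{hsiang}: robots arrive one at a time at a source vertex and must end up occupying the whole graph. Amir and Bruckstein \cite{AB} studied it with random activation times and an adversary that may crash $ct/4$ robots by time $t$. For $c<1$, their rule covers any connected $n$-vertex graph within time $(8+o(1))n/(1-c)$ asymptotically almost surely (a.a.s.), that is, with probability tending to $1$ as $n\to\infty$.

A long passage carries about $t/4$ robots in time $t$, of which $(1-c)t/4$ survive. The natural target is therefore $4n/(1-c)$. Three obstacles stand in the way.

\textbf{Waste.} In \cite{AB}, mobile robots travel on top of settled ones, and up to $2n$ robots may remain in the graph. To meet the target, almost every survivor must end at a vertex of its own.

\textbf{Cycles.} If the route is left unsettled, an empty vertex on it looks like an unexplored one, and the stream of robots may run into itself. Leader--follower chains prevent this, but keeping a chain together slows the stream, and a crash breaks it.

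\textbf{Delays.} The stream may change branches a linear number of times. Even a constant pause at each change could alter the leading term.

Our rule keeps the route unsettled and plugs each side opening with a waiting robot, called a \textit{sentry}. When a branch is complete, a sentry leaves its post and leads the stream into the next branch, so it is not wasted. It becomes free to leave at the very moment the last robot of the old branch settles, and at the same depth. From the viewpoint of the traffic behind, that robot has simply taken one more step, and no time is lost.

\textbf{Assumptions.} The activation times, entrance mechanism, crash model and mission are those of \cite{AB}. The robots differ. Ours never share a vertex. On the other hand, they see to distance two rather than one, they display one of four states, and every robot marks the vertex it came from, even if that vertex is empty. They use no identifiers, port numbers, counters or randomness, and know neither $n$ nor $c$.

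\textbf{Results.} Algorithm \ref{alg:main} finishes in time $4n/(1-c)$ plus an error of order $n^{1/3}$ (Theorem \ref{thm:main}). We also bound its expected time for every $n$ and every $c\le 1$, including the critical value $c=1$. Theorem \ref{thm:lower} gives matching lower bounds for all strategies and all $c$, even when two layers of robots are allowed. Theorem \ref{thm:exact} shows optimality with no error term when vertices hold one robot and the number of crashes is fixed.

With the sensing range of \cite{AB}, a variant achieves the constant $6$ (Theorem \ref{thm:one}). Finally, the constant $8$ is tight for the rule of \cite{AB}, and no strategy that settles robots as soon as they find an empty vertex can reach $4$ (Proposition \ref{prop:old}). A different design is thus necessary.

\subsection{Related work}

Hsiang et al.\ \cite{hsiang} obtained optimal makespan for synchronous, fault-free robots by a depth-first leader--follower rule. Filling dead ends first, as we do, goes back to their work. Barrameda, Das and Santoro \cite{BDS} treated asynchronous robots in grid regions with holes, and already used robots to block alternative routes temporarily. Hideg and Lukovszki \cite{HL} fill arbitrary graphs in $O(n)$ asynchronous rounds with sensing range two. These rules assume that no robot crashes.

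The closest work is \cite{AB}. From it we take the model and the idea of comparing the swarm with the totally asymmetric simple exclusion process (TASEP). Its authors later applied this comparison to a one-layer rule for simply connected grid regions \cite{AB2}. Rappel, Amir and Bruckstein \cite{RAB} developed further beacon-based rules for a different, bounded scheduler. One of these recovers from some faults and outperforms the rule of \cite{AB} in simulations. We know of no proved improvement of the bound of \cite{AB} under its activation and crash model; see Table \ref{tab}. The similarly named dispersion problem of \cite{PKKMS} lets any number of robots share a vertex on the way, so traffic plays no role there.

\begin{table}[t]
\centering\scriptsize
\begin{tabular}{lllll}
\toprule
Rule & Range & Layers & Crashes & Makespan\\
\midrule
\cite{hsiang} & 2 & 1 & no & $2n-1$ synchronous steps\\
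\cite{HL} & 2 & 1 & no & $O(n)$ rounds\\
\cite{AB} & 1 & 2 & yes & $8n/(1-c)$\\
Theorem \ref{thm:one} & 1 & 1 & yes & $6n/(1-c)$\\
Theorem \ref{thm:main} & 2 & 1 & yes & $4n/(1-c)$\\
Any strategy & any & $\le2$ & yes & $\ge 4n/(1-c)$\\
\bottomrule
\end{tabular}
\caption{Worst-case guarantees. The last four rows share a time model and show leading terms.}
\label{tab}
\end{table}

\section{Model and System}

The environment is a connected graph $G$ with $n\ge2$ vertices and a source $s$. We represent the outside by an extra vertex $o$, adjacent only to $s$. There is always one robot at $o$, and it is replaced as soon as it enters or crashes. Robots do not return to $o$.

Each robot is activated by an independent Poisson clock of rate $1$. In one instantaneous activation, it may look, move along one edge, and change its state and mark. A \textit{settled} robot never moves again. A vertex can hold at most one settled and one unsettled robot. The \textit{makespan} $M$ is the first time at which every vertex holds a settled robot and the marks within $G$ form a spanning tree.

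Whenever a robot attempts a move, including the move from $o$ to $s$, an adversary may delete it. We write $C(t)$ for the number of these crashes in $[0,t]$. The adversary has \textit{density $c$} if $C(t)\le ct/4$ for all $t$. It also resolves every choice that a rule leaves open. We take it to know the graph and the entire past, but not future activation times. We write $R(t)$ for the number of robots that have left $o$ in $[0,t]$, including those that crashed while entering. Thus $G$ contains $R(t)-C(t)$ robots.

Our lower bounds concern arbitrary \textit{strategies}, in which the action of an activated robot may depend on $G$, on the entire past, and on random coins.

Our own robots are much weaker. Each is \textit{roaming}, \textit{waiting} or \textit{settled}, and starts out roaming. A settled robot may also display a \textit{flag}. Every robot in $G$ \textit{marks} the vertex from which it made its latest move. A robot sees its neighbouring vertices and their neighbours (including $o$), the edges through which these are reached, and the states and marks of the robots on them.

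\section{Dispersal and Spanning Trees}

\begin{definition}
A vertex is \textbf{shut} if it holds a waiting or settled robot, and \textbf{open} otherwise. In particular, $o$ is always open. The \textbf{exits} of a robot are the open neighbours of its location, other than the vertex it marks. A \textbf{sentry of $u$} is a waiting robot that marks the open vertex $u$. An open vertex of $G$ is \textbf{spent} if it has exactly one open neighbour and none of its sentries has an exit.
\end{definition}

\begin{algorithm}[!htb]
\caption{Local rule for an unsettled robot $A$.}
\label{alg:main}
\begin{algorithmic}
\If{$A$ is waiting and marks $p$}
  \If{$p$ is shut or $A$ has no exit}
    \State Settle in place and stop. \Comment{retire}
  \ElsIf{$p$ has two or more open neighbours}
    \State Stop.
  \Else
    \State Become roaming and continue. \Comment{release}
  \EndIf
\EndIf
\If{$A$ has two or more exits}
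  \State Move to any exit and become waiting. \Comment{post}
\ElsIf{$A$ has exactly one exit $u$, and $u$ is empty}
  \If{$u$ is spent}
    \State Move to $u$ and settle. \Comment{close}
  \Else
    \State Move to $u$. \Comment{advance}
  \EndIf
\EndIf
\end{algorithmic}
\end{algorithm}

In Algorithm \ref{alg:main}, ``stop'' ends the current activation. Only the test for being spent appears to need sensing beyond distance two, and the flag takes care of it. A robot that closes $u$ from $v$ raises its flag if no sentry of $v$ has an exit other than $u$. A robot then regards its exit as spent if that vertex has exactly one open neighbour and either has no sentry or is marked by a flagged robot. Lemma \ref{lem:flag} shows that this test is correct.

\begin{theorem}\label{thm:main}
On every connected $n$-vertex graph, against every adversary of density $c$, Algorithm \ref{alg:main} keeps at most one robot on each vertex and satisfies the following.
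\begin{enumerate}[label=(\roman*)]
\item If $0\le c<1$ is fixed and $\omega_n\to\infty$, then a.a.s.
\[ M\le \frac{4n}{1-c}+\omega_n n^{1/3}. \]
\item For all $n\ge 2$ and $0\le c\le1$,
\[ \E M\le \frac{4n}{1-c+\frac{3}{2n-1}}+1+\ln n. \]
\end{enumerate}
\end{theorem}

At $c=1$, the second bound is $(\frac43+o(1))n^2$.

\begin{theorem}\label{thm:lower}
Fix $c\ge0$ and $\varepsilon>0$. For each statement below, there are $n$-vertex trees and an adversary of density $c$ for which it holds under every strategy.
\begin{enumerate}[label=(\roman*)]
\item If $c<1$, then $M\ge(4-\varepsilon)n/(1-c)$ a.a.s.
\item If $c<1$, then $\E M\ge 4n/(1-c)-O(\sqrt n)$.
\item If $c=1$, then $\E M\ge(\frac23-o(1))n^2$.
\item If $c>1$, then $M=\infty$ a.a.s.
\end{enumerate}
\end{theorem}

The \textit{filling time} is the first time at which no vertex is empty. Under Algorithm \ref{alg:main}, all positions and marks are final from then on. Let $T_{n,k}$ be the time of the $(n+k)$th entry into an initially empty TASEP with $n-1$ sites, as defined in Section \ref{sec:tasep}.

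\begin{theorem}\label{thm:exact}
Suppose that each vertex can hold only one robot and that at most $k\ge0$ crashes are allowed in total. On every connected $n$-vertex graph, the filling time of Algorithm \ref{alg:main} is stochastically at most $T_{n,k}$. On the $n$-vertex path with the source at one end, an adversary can make the filling time of every strategy stochastically at least $T_{n,k}$.
\end{theorem}

\subsection{Analysis}

We first show that the traffic is confined to a single path. We then compare it with TASEP. The proofs of Lemmas \ref{lem:corridor}, \ref{lem:flag} and \ref{lem:wald} are in the Appendix.

\subsubsection{The corridor}

Put $v_0=o$. A \textit{forward neighbour} of $v_i$ is an open neighbour other than $v_{i-1}$ (for $i=0$, any open neighbour). As long as $v_i$ has exactly one forward neighbour, call it $v_{i+1}$. No vertex repeats, because the only open neighbours of a vertex already passed are its predecessor and its successor.

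\begin{definition}
The resulting path $v_0v_1\ldots v_d$ is the \textbf{corridor}, and $v_d$ is its \textbf{tip}.
\end{definition}

The tip has either no forward neighbour or at least two, and none of them is on the corridor. It is the only corridor vertex that can be spent. We treat a release and the move that follows it as two consecutive operations.

\begin{lemma}\label{lem:corridor}
Every attempted move leads to an empty vertex. After a post or a release, the old corridor is an initial segment of the new one. A close removes the tip. Nothing else changes the corridor. Moreover, the following always hold.
\begin{enumerate}[label=(\alph*)]
\item Every roaming robot in $G$ stands on some $v_i$ and marks $v_{i-1}$.
\item Every waiting robot marks either the location of a settled robot or some $v_i$ with $i\ge1$. In the second case, it is adjacent to none of $v_0,\ldots,v_{i-1}$.
\item In the subgraph induced by the open vertices, every component not containing $o$ contains an exit of a sentry.
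\item If the tip is spent, it is empty.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:flag}
Suppose that the tip $u\neq o$ has no forward neighbour. Then $u$ is spent if and only if it has no sentry or is marked by a flagged robot.
\end{lemma}

Let $\sigma$ be the time at which $s$ is first shut. Before $\sigma$ we have $d\ge1$, and the tip is of exactly one of three kinds:
\begin{itemize}
\item a \textit{fork}, with at least two forward neighbours;
\item \textit{guarded}, with no forward neighbour but with at least one sentry that has an exit (we call these sentries \textit{ready});
\item spent.
\end{itemize}
By (b), an activated waiting robot is released precisely when it is a ready sentry. By (a) and (b), the forward neighbours of a fork and the exits of a ready sentry are off the corridor and empty.

\begin{lemma}\label{lem:tree}
The filling time is $\sigma$. At time $\sigma$ the marks form a spanning tree, and the expected further time until all robots have settled is at most $1+\ln n$.
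\end{lemma}

\begin{proof}
Before $\sigma$ some vertex is empty, by the preceding remark and (d). No robot is posted from $o$, so $s$ is shut by a close. The corridor then consists of $o$ alone. By (b) there are no sentries, and by (c) no vertex of $G$ is open.

Each waiting robot now retires at its next activation. The maximum of at most $n$ independent exponential times of mean $1$ has mean at most $1+\ln n$.

The robot at $s$ marks $o$. Every other robot marks a vertex of $G$ that it left empty in its last move, so the final occupant of that vertex arrived later. Arrival times thus increase along marks. Hence the marks contain no cycle, and they lead from every vertex to $s$.
\end{proof}

\subsubsection{Heights and clocks}\label{sec:tasep}

TASEP with $L\ge1$ sites starts with sites $1,\ldots,L$ empty and is driven by independent rate-$1$ Poisson clocks $0,\ldots,L$. When clock $x$ rings, a particle jumps from $x$ to $x+1$, provided that $x$ is occupied and $x+1$ is vacant. Site $0$ counts as always occupied and site $L+1$ as always vacant. Let $g_x(t)$ be the number of jumps out of $x$ by time $t$. Then $N=g_0$ counts entries and $X=g_L$ counts departures.

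We use the standard height description of this process. A \textit{height vector} is an integer vector $(h_0,\ldots,h_L)$ with $h_{x-1}-h_x\in\{0,1\}$. Site $x$ is occupied when this difference is $1$. Put
\[ \Phi_x(h)=\min(h_{x-1},\,h_{x+1}+1), \]
omitting a term whose index is outside $0,\ldots,L$. Then $\Phi_x(h)=h_x+1$ if a jump out of $x$ is possible, and $\Phi_x(h)=h_x$ otherwise. A ring of clock $x$ replaces $g_x$ by $\Phi_x(g)$.

\begin{lemma}\label{lem:compare}
Let $h(t)$ be a process of height vectors with $h(0)=0$.
\begin{enumerate}[label=(\roman*)]
\item If no coordinate ever decreases, and $h_x(t)\ge\Phi_x(h(t-))$ at each ring of clock $x$, then $h\ge g$.
\item If each $h_x$ increases only at rings of clock $x$, then $h\le g$.
\end{enumerate}
The same holds for processes considered only up to some time.
\end{lemma}

\begin{proof}
Use induction over the rings and the monotonicity of $\Phi_x$. In both cases the inequality persists between rings, and in the coordinates whose clock does not ring. At a ring of clock $x$, case (i) gives $h_x(t)\ge\Phi_x(g(t-))=g_x(t)$. In case (ii) the adjacent coordinates have not increased, so $h_x(t)\le\Phi_x(h(t))\le\Phi_x(g(t-))=g_x(t)$.
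\end{proof}

We need two published facts. First, the stationary departure rate of TASEP with $L$ sites is \cite{DDM,DEHP}
\begin{equation}\label{eq:J}
J_L=\frac{L+2}{2(2L+1)}=\frac14\Big(1+\frac3{2L+1}\Big).
\end{equation}
The chain is finite and irreducible, so $X(t)/t\to J_L$ almost surely.

Second, consider TASEP on $\mathbb Z$ with exactly the sites $x\le0$ initially occupied, and let $B_t$ count the jumps out of site $0$. Then $(B_t-t/4)/t^{1/3}$ converges in distribution as $t\to\infty$ \cite{Joh}. Lemma \ref{lem:compare}(ii), applied to the jump counts of this process at sites $0,\ldots,L$, gives a coupling with
\begin{equation}\label{eq:B}
B_t\le N(t)\quad\text{for all }t.
\end{equation}

\begin{lemma}\label{lem:wald}
For every almost surely finite stopping time $\tau$,
\[ \E X(\tau)\le J_L\,\E\tau\le \E N(\tau). \]
\end{lemma}

We couple TASEP to a swarm as follows. At each moment we assign some of the indices $0,\ldots,L$ to distinct robots, using only the past. Clock $x$ rings when its current robot is activated. While unassigned, it follows a spare Poisson clock of its own. These counting processes have intensity $1$ and no common jumps. By Watanabe's characterization \cite{Bre}, they are independent Poisson processes with respect to the joint history of the system. Stopping times always refer to this history.

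\subsubsection{$G$ versus TASEP}

\begin{proposition}\label{prop:couple}
Algorithm \ref{alg:main}, against any adversary, can be coupled to TASEP with $n-1$ sites so that $R(t)\ge N(t)$ for all $t\le\sigma$.
\end{proposition}

\begin{proof}
Let $Z$ consist of the indices $i\ge1$ for which $v_i$ holds a roaming robot, together with $d+1$ if the tip is guarded. We call the elements of $Z$ particles. All ready sentries together thus count as one particle, just beyond the tip.

If the tip is a fork or is guarded, at least two vertices are off the corridor, so $d\le n-2$. If it is spent, it is empty. Hence $Z\subseteq\{1,\ldots,n-1\}$, and
\[ h_x=R-|Z\cap[1,x]|,\qquad 0\le x\le n-1, \]
is a height vector. Assign index $0$ to the robot at $o$, and each $x\in Z$ to its robot. If the tip is guarded, assign $d+1$ to any one ready sentry.

A jump of a particle from $x$ to $x+1$ raises $h_x$ by one. Deleting a particle at $x$ raises $h_y$ by one for all $y\ge x$. Both statements include $x=0$, where $R$ increases. The operations act on $Z$ as follows.
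\begin{itemize}
\item An \textit{advance} is a jump, and a \textit{crash} is a deletion. \textit{Retiring} does nothing, since ready sentries do not retire.
\item A \textit{post} is a deletion. Indeed, the old tip was a fork. The new tip is not guarded, because the old tip keeps a forward neighbour and, by (b), vertices that join the corridor have no sentries.
\item A \textit{close} removes the robot at $v_{d-1}$ and makes that vertex the tip. The old tip was not guarded. If the new tip is guarded, index $d$ joins $Z$, and the close is a jump from $d-1$ to $d$. Otherwise it is a deletion.
\item A \textit{release} leaves $Z$ unchanged. The released robot stands on the new $v_{d+1}$, and neither this vertex nor any later one has a sentry.
\end{itemize}
In particular, no height decreases.

Now suppose that clock $x$ rings while $s$ is open, with $x\in Z\cup\{0\}$ and $x+1\notin Z$. We claim that the assigned robot attempts a move. If $x<d$, its only exit is $v_{x+1}$, which is empty. If $x=d$, the tip is not spent by (d), and it is not guarded because $d+1\notin Z$. It is therefore a fork, and the robot attempts a post. If $x=d+1$, the robot is released and has at least one exit, and all its exits are empty.

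Whether or not the attempt ends in a crash, the particle at $x$ jumps or is deleted, so $h_x$ increases. Lemma \ref{lem:compare}(i) now gives $R=h_0\ge g_0=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:corridor}, robots never share a vertex. Hence
\begin{equation}\label{eq:key}
N(t)\le R(t)\le n+C(t)\le n+ct/4\qquad(t\le\sigma).
\end{equation}

For (i), fix $\lambda>0$ and put $t=4n/(1-c)+\lambda n^{1/3}$. By \eqref{eq:B} and \eqref{eq:key},
\[ \Prob(\sigma>t)\le\Prob\Big(B_t-\frac t4\le-\frac{(1-c)\lambda}{4}\,n^{1/3}\Big). \]
The right side depends on neither the graph nor the adversary. Since $t/n\to4/(1-c)$, its upper limit as $n\to\infty$ tends to $0$ as $\lambda\to\infty$. By Lemma \ref{lem:tree} and Markov's inequality, $M-\sigma\le n^{1/3}$ a.a.s. This proves (i).

For (ii), apply Lemma \ref{lem:wald} and \eqref{eq:key} to $\tau=\min(\sigma,t)$. This gives $(J_{n-1}-c/4)\,\E\tau\le n$. Let $t\to\infty$, and use \eqref{eq:J} and Lemma \ref{lem:tree}.
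\end{proof}

\subsubsection{Arbitrary strategies versus TASEP}

A \textit{handle} of $G$ is a path $s=a_1,\ldots,a_L$ such that $a_1,\ldots,a_{L-1}$ meet no other edges of $G$. The vertices outside the handle form the \textit{far side}. A \textit{broom} is a tree whose far side consists of $n-L$ leaves attached to $a_L$.

\begin{lemma}\label{lem:handle}
Suppose that crashes occur only on moves from $a_L$ to the far side. Let $D(t)$ be $C(t)$ plus the number of robots on the far side. Every strategy can be coupled to TASEP with $L$ sites so that $D\le X$. If vertices hold only one robot, then also $R\le N$.
\end{lemma}

\begin{proof}
Put $a_0=o$, and assign index $x$ to the unsettled robot at $a_x$, if there is one. Let $h_x$ be $D$ plus the number of unsettled robots on $a_{x+1},\ldots,a_L$. This is a height vector. Settling and moving towards the source raise no coordinate, and an attempt to move from $a_x$ away from the source can raise only $h_x$. Lemma \ref{lem:compare}(ii) gives $D=h_L\le X$.

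If vertices hold only one robot, we may count settled robots in $h_x$ as well. The same argument then gives $R=h_0\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let the adversary crash each robot that tries to move from $a_L$ to the far side, whenever its budget permits. Let $\tau_m$ be the first time at which the far side holds $m\ge1$ robots. If $\tau_m<\infty$, the move at that time was let through, so $C(\tau_m)+1>c\tau_m/4$. Lemma \ref{lem:handle} gives
\begin{equation}\label{eq:low}
X(\tau_m)>m-1+c\tau_m/4.
\end{equation}
Take $G$ to be a broom, and note that $M\ge\tau_{n-L}$.

For $c\le1$, either $\E\tau_{n-L}=\infty$ or we may apply Lemma \ref{lem:wald} to \eqref{eq:low} and rearrange. In both cases
\[ \E M\ge\frac{4(n-L-1)}{1-c+\frac3{2L+1}}. \]
Taking $L=\lfloor\sqrt n\rfloor$ proves (ii), and taking $L=\lfloor n/2\rfloor$ proves (iii).

Next fix $\delta>0$, and fix $L$ with $J_L<(1+\delta)/4$. The variable $Y=\sup_t\big(X(t)-(1+\delta)t/4\big)$ is almost surely finite, and its law depends only on $L$ and $\delta$. If $\tau_m<\infty$, then \eqref{eq:low} gives
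\begin{equation}\label{eq:Y}
(1-c+\delta)\,\tau_m>4(m-1-Y).
\end{equation}
With $m=n-L$ and $\delta$ small, this proves (i). If $c>1$, take $\delta=c-1$. Then $M<\infty$ forces $Y>n-L-1$, which has probability tending to $0$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Before $\sigma$ some vertex is empty, so Proposition \ref{prop:couple} gives $N(t)\le n-1+k$ for $t<\sigma$. Hence $\sigma\le T_{n,k}$ in the coupling.

The path is a broom with $L=n-1$. Let the adversary crash the first $k$ attempts to enter its last vertex. When the path is full, we have $R=n+k$, and so $N\ge n+k$ by Lemma \ref{lem:handle}.
\end{proof}

\subsection{Sensing range one}

A sentry that sees only adjacent vertices cannot tell when its turn has come. We therefore give roaming robots a second pointer, with which they can \textit{call} an adjacent sentry. No flags are used. The modified rule is as follows.
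\begin{itemize}
\item A roaming robot with two or more exits posts, as before. With exactly one exit, it advances if that exit is empty.
\item A roaming robot in $G$ with no exit calls a sentry of its own vertex. If there is none, it settles in place, which we again term a \textit{close}.
\item A caller counts the vertex of the called robot as open while that robot is still waiting. It drops the call when it next moves, settles or calls.
\item A waiting robot that has been called becomes roaming and acts as such in the same activation. Any other waiting robot retires if it sees no exit.
\end{itemize}

\begin{theorem}\label{thm:one}
For fixed $0\le c<1$, on every connected $n$-vertex graph and against every adversary of density $c$, this rule a.a.s.\ has makespan at most $(6n+3n^{2/3})/(1-c)$.
\end{theorem}

In the analysis, a robot counts as roaming from the moment it is called. Let $K(t)$ be the number of calls by time $t$. The next lemma is proved in the Appendix.

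\begin{lemma}\label{lem:calls}
Lemma \ref{lem:corridor}, apart from (d), holds for the modified rule, with calls in place of releases. The makespan is the time at which $s$ is closed. With probability at least $1-\exp(-n^{1/3}/2)$, we have $K(t)\le(n+n^{2/3})/2$ for all $t$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $Z$ be the set of indices $i\ge1$ for which $v_i$ holds a roaming robot. Take $L=n$, assign the clocks as before, and put
\[ h_x=R+K-|Z\cap[1,x]|. \]
Advances are jumps. Posts, closes and crashes are deletions. A call from $v_x$ adds $x+1$ to $Z$, so it raises $h_0,\ldots,h_x$ by one and leaves the other heights unchanged.

Suppose that clock $x$ rings while $s$ is open, with $x\in Z\cup\{0\}$ and $x+1\notin Z$. The assigned robot attempts a move, closes or calls, and each of these raises $h_x$. By Lemma \ref{lem:compare}(i) and \eqref{eq:B},
\[ B_t\le n+ct/4+K(t)\qquad(t\le M). \]
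Take $t=(6n+3n^{2/3})/(1-c)$. If $M>t$ and the bound of Lemma \ref{lem:calls} holds, then $B_t\le t/4-n^{2/3}/4$. This event has probability tending to $0$.
\end{proof}

\section{Evaluation}

The lower-bound argument also shows that our gain could not have come from a sharper analysis of the earlier rule, or from better sensors alone. Under the rule of \cite{AB}, a mobile robot first looks for a neighbour whose only robot marks its location, and moves there. Failing that, it moves to an empty neighbour, settles, and marks the vertex it left.

\begin{proposition}\label{prop:old}
Fix $\varepsilon>0$ and $0\le c<1$.
\begin{enumerate}[label=(\roman*)]
\item On suitable brooms, an adversary of density $c$ forces the rule of \cite{AB} to take time at least $(8-\varepsilon)n/(1-c)$ a.a.s.
\item Suppose that a strategy settles every robot that enters an empty vertex. On the path with the source at one end, it takes time at least $(5-\varepsilon)n$ a.a.s., even without crashes.
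\end{enumerate}
\end{proposition}

\begin{proof}
(i) A robot enters an empty leaf only when every nonempty leaf holds two robots. Hence $M\ge\tau_m$ with $m=2(n-L)-1$. Apply \eqref{eq:Y} with $\delta$ small.

(ii) Unsettled robots cannot pass one another, so the $i$th robot to enter settles at the $i$th vertex. Regard the first $L$ vertices as a handle, with $L$ large and fixed. When the $n$th robot first reaches the far side, there are $n-L$ robots there. By \eqref{eq:Y}, this a.a.s.\ happens after time $(4-\varepsilon/2)n$. That robot needs $n-L-1$ more activations, which a.a.s.\ take time at least $(1-\varepsilon/2)n$.
\end{proof}

\section{Discussion}

In the worst case, the time needed for uniform dispersal is set by the capacity of a single passage and the number of crashes. To leading order, robots with one pointer, two bits and sensing range two do as well as a central controller with a map and a second layer of space.

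Some questions remain. For robots that have memory but see only adjacent vertices, we have shown only that the best constant lies between $4$ and $6$. For the memoryless robots of \cite{AB}, we do not know whether any rule beats $8$. Our sentries also rely on the model's assumption that stationary robots do not crash, and the corridor relies on there being a single source. It would be interesting to know whether the constant $4$ survives without these two assumptions.

\section{Supplementary Appendix}

\subsection{Proof of Lemma \ref{lem:corridor}}

\begin{proof}
Initially $G$ is empty and connected, so (a)--(d) hold. We assume them before an operation and check them afterwards. Throughout, $v_0\ldots v_d$ is the corridor before the operation. By (a), every open vertex off the corridor is empty, and the exits of a roaming robot are the forward neighbours of its vertex.

\textbf{Advance, crash or retirement.} The open set is unchanged, and so is the corridor. An advance takes a robot from $v_i$ to the empty vertex $v_{i+1}$, which is not spent. A crash only removes a roaming robot. A retiring robot is not a sentry with an exit, so it affects neither (c) nor whether the tip is spent. All four statements persist.

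\textbf{Post.} The robot has at least two exits, so it stands at the tip and $d\ge1$. Its target $u$ is open and off the corridor. Thus $u$ is empty and is adjacent to none of $v_0,\ldots,v_{d-1}$. Shutting $u$ therefore keeps $v_0\ldots v_d$ as an initial segment of the corridor, and (a) and (b) follow.

Only the component of $o$ can split. Each piece cut off from $o$ contains a neighbour of $u$. That neighbour is not $v_d$, so it is an exit of the new sentry. This gives (c). The new tip is either $v_d$, which was just vacated, or an open vertex that was off the corridor. It is empty, which gives (d).

\textbf{Close.} The target is a spent corridor vertex, so it is the tip, and the robot comes from $v_{d-1}$. The corridor becomes $v_0\ldots v_{d-1}$, and its new tip is either $o$ or has just been vacated. This gives (a) and (d). The former sentries of $v_d$ now mark the location of a settled robot, which gives (b).

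The vertex $v_d$ had only one open neighbour, so no component splits. Its sentries had no exits, so none of them was needed for (c).

\textbf{Release.} Let the robot stand at $w$. It marks an open vertex with fewer than two open neighbours. By (b), this vertex is the tip, and it has no forward neighbour. Also by (b), $w$ is adjacent to none of $v_0,\ldots,v_{d-1}$. Opening $w$ thus yields a corridor that begins with $v_0\ldots v_dw$. This gives (a) and (b).

The components adjacent to $w$ merge with the component of $o$. Every other component is unchanged and still contains an exit of some other sentry, which gives (c). The vertex $w$ is not spent, because the robot has an exit, and all later corridor vertices are empty. This gives (d).
\end{proof}

\subsection{Proof of Lemma \ref{lem:flag}}

\begin{proof}
If $u$ has no sentry, it is spent. Suppose that it has one. Just after that sentry was posted, $u$ still had a forward neighbour. By the case analysis above, a corridor vertex can lose its last forward neighbour only through a close made from that vertex. So some close has been made from $u$.

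After any such close, the next change to the open set must be either the closing of $u$ or the release of a sentry of $u$. The latter gives $u$ a forward neighbour again. Hence the open set has not changed since the latest close from $u$. Sentries with exits do not retire, so the robot that made this close is flagged exactly when $u$ is now spent. Every earlier close from $u$ was followed by a release, and therefore raised no flag.
\end{proof}

\subsection{Proof of Lemma \ref{lem:wald}}

\begin{proof}
Write $\eta$ for a configuration, $|\eta|$ for its number of particles, and $\emptyset$ for the empty configuration. A finite irreducible chain converges exponentially fast, so the limit
\[ V(\eta)=\lim_{t\to\infty}\big(\E_\eta X(t)-\E_\emptyset X(t)\big) \]
exists. Applying the generator to $V$ gives $J_L-\mathbf 1\{\text{site $L$ is occupied}\}$. Hence $X(t)+V(\eta_t)-J_Lt$ is a martingale, and it starts at $0$ when $\eta_0=\emptyset$.

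Represent $\eta$ by the height vector with $h_L=0$. All its coordinates lie between $0$ and $|\eta|$. The maps $\Phi_x$ are monotone and commute with adding constants. Under common clocks, the process started from $\eta$ therefore has between $0$ and $|\eta|$ more departures than the one started from $\emptyset$. Thus $0\le V(\eta)\le|\eta|$.

For bounded $\tau$, optional stopping gives $J_L\E\tau=\E X(\tau)+\E V(\eta_\tau)$. Since $N(t)=X(t)+|\eta_t|$, both inequalities follow. Monotone convergence, applied to $\min(\tau,t)$, gives the general case.
\end{proof}

\subsection{Proof of Lemma \ref{lem:calls}}

\begin{proof}
\textbf{Invariants.} A roaming robot with no exit stands at a tip with no forward neighbour. A call therefore has the effect of a release. Our check of (a)--(c) for releases did not use that the robot has an exit. A close removes a tip that has one open neighbour and no sentries, so the earlier check applies to it too. Posts, advances and crashes are as before.

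It remains to consider the interval between a call and the next activation of the called robot, whose vertex $w$ still looks shut. No roaming robot is beyond $w$. By (b), the only roaming robot adjacent to $w$ is the caller, which counts $w$ as open. The caller is blocked, so it neither moves nor crashes, and its call stays visible. A waiting robot whose only exit is $w$ may retire during this interval. This preserves (c), since $w$ belongs to the component of $o$.

No vertex is closed while it has a sentry, so every waiting robot is a sentry. When $s$ is closed, (b) and (c) show that every vertex holds a settled robot. The marks form a spanning tree as in Lemma \ref{lem:tree}.

\textbf{Counting calls.} A call is \textit{useful} if the called robot has an exit at that moment, and \textit{idle} otherwise. Over the whole execution, let $U$, $I$ and $Q$ count the useful calls, idle calls and retirements, and let $K=U+I$.

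A vertex leaves the corridor only when a robot settles on it, so it joins the corridor at most once. Calls thus bring $K$ distinct vertices into the corridor. The $Q$ retirements occur at distinct vertices that are never on it.

Consider a useful call to a robot at $w$. Just after it, $w$ has a forward neighbour, and no corridor vertex from $w$ onwards has a sentry. A post always leaves a forward neighbour. Hence no further call, and no close at $w$, can occur until some vertex beyond $w$ has been closed. The first such vertex joined the corridor without a call, and we associate it with the useful call. If no further close ever occurs, we use instead a forward neighbour of $w$ that remains open forever.

Distinct useful calls receive distinct vertices, and none of these is the site of a called or retired robot. Therefore $K+Q+U\le n$, or equivalently
\[ 2K\le n+I-Q. \]

Now view $I-Q$ as a process in time. An idle call requires an activation of the robot at the tip while some sentry has no exit. That sentry would retire if it were activated first. At every moment, then, the rate of upward steps of $I-Q$ is at most the rate of downward steps. Its successive values form a supermartingale with at most $n$ steps, each of size $1$. By Azuma's inequality, its final value exceeds $n^{2/3}$ with probability at most $\exp(-n^{1/3}/2)$.
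\end{proof}

\end{document}
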